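\documentclass[twoside,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{{\bfseries\itshape{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Finiteness and stable branches of relative equilibria of the $N$-vortex problem on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether $N$ point vortices on the sphere have finitely many equilibria and relative equilibria (RE) up to rotation, which is the analogue for this system of Smale's problem \#6. Let $N$ be arbitrary. Given any positive strengths for $N-1$ vortices, we prove that there are finitely many equilibria unless the remaining strength takes one of at most $4^{N-1}$ explicit values. Given any positive strengths for $N-3$ vortices, and Zariski generic strengths for the other three, we prove that there are finitely many RE for every angular velocity $\omega\neq0$. If these three strengths are positive too, it follows that the RE form finitely many analytic branches, that an orbitally stable RE exists for every $\omega\neq 0$, and that a stable branch emanates from the orbit of every ground state. No non-degeneracy hypothesis is needed. Finiteness holds without any genericity for the equilibria of at most $7$ positive or $8$ identical vortices, and for the RE made of $n\leq 2m+1$ rings of $m$ identical vortices. The proofs use no computer assistance.
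\end{abstract}

\noindent
{\em Keywords:} $N$-vortex problem, relative equilibrium, finiteness, stability, Fekete points.\\
{\em 2020 MSC}: 76B47, 70K42, 37J25, 14P10.

\section{Introduction}

Point vortices of strengths $\Gamma_1,\dots,\Gamma_N$ on the unit sphere move according to a Hamiltonian system \cite{Bog,Newton} whose energy is, in suitable units,
\begin{equation}\label{eq:H}
H(v)=-\sum_{i<j}\Gamma_i\Gamma_j\ln\|v_i-v_j\|^2,\qquad v=(v_1,\dots,v_N)\in (S^2)^N .
\end{equation}
Its equilibria are the critical points of $H$. When the strengths are positive $H$ has global minimisers, the \defn{ground states}, which for equal strengths are the Fekete points of Smale's problem \#7 \cite{Smale}. The \defn{relative equilibria} (RE) are the solutions which rotate rigidly about a fixed axis, with some angular velocity $\omega$.

Many RE have been found by symmetry arguments \cite{LMR}, and the stability of those made of rings and polar vortices was studied by Laurent-Polz, Montaldi and Roberts \cite{LPMR}. Constantineau, Garc\'ia-Azpeitia, Garc\'ia-Naranjo and Lessard \cite{CGGL} showed that non-degenerate equilibria continue into branches of RE. They also validated, with computer-assisted proofs, segments of stable branches issuing from the known and conjectured ground states of $N\leq 12$ identical vortices. These works proceed one family at a time, and deduce stability from the definiteness of a Hessian matrix. For general $N$ the minimisers are out of reach (see \cite{KLT} for the recent progress on small $N$) and the Hessian cannot be computed. It may even be degenerate, as happens for $N=7$ \cite[Remark 6.3]{CGGL}.

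Conservation of energy makes the {\em set} of minimisers stable for every $N$. To conclude in the same way that an individual minimiser is stable, one has to know that it does not belong to a continuum. This leads to a basic question.
\begin{center}
{\em For given strengths and angular velocity, is the number of RE finite up to rotation?}
\end{center}
For the $N$-body problem this is Smale's problem \#6 \cite{Smale,AK}. For vortices in the plane, after the work of O'Neil \cite{ONeil87}, finiteness was proved for $N=4$ by Hampton and Moeckel \cite{HM} and Yu \cite{Yu}, and for five vortices of the same sign by Yu and Zhu \cite{YZ}. Very recently Xue \cite{Xue} proved it in the plane for every $N$, provided that the vector of {\em all} strengths avoids a finite union of quadrics. These quadrics contain every vector with two equal entries.

Less is known on the sphere. O'Neil \cite{ONeil08} determined the equilibria of four vortices, bounded the number of equilibria on a great circle for generic strengths, and described equilibria with a free parameter. Armentano et al.\ \cite{ABCFVV} used Gr\"obner bases to list the equilibria of at most six identical vortices. We know of no finiteness theorem for unrestricted configurations of more vortices.

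\subsection{Contributions}

We show that on the sphere a number of generic strengths which is {\em independent of $N$} suffices for finiteness. The other strengths are arbitrary positive numbers, and in particular they may all be equal.

\subsubsection*{Finiteness.}
For equilibria one vortex is enough. Theorem \ref{th:eq-one} states that, given positive $\Gamma_1,\dots,\Gamma_{N-1}$, there are finitely many equilibria unless $\Gamma_N$ belongs to an explicit finite list. For example, the strengths $(1,\dots,1,\kappa)$ have finitely many equilibria whenever $\kappa$ is irrational or $0<|\kappa-1|<1/(N-1)$. For RE three vortices are enough. Theorem \ref{th:three} states that, given positive $\Gamma_1,\dots,\Gamma_{N-3}$, there is a non-zero polynomial in the last three strengths whose non-vanishing implies finiteness for all $\omega$ at once. Both theorems also allow strengths of mixed signs under a mild condition.

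Table \ref{tab:summary} collects these results and the cases where no genericity is needed. Its last line is valid for arbitrarily large $N$, and includes all the symmetry types of the symmetric branches validated in \cite[Section 6]{CGGL}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Finitely many & Strengths & Theorem\\ \hline
equilibria & $N-1$ arbitrary, one outside a finite list & \ref{th:eq-one}\\ \hline
equilibria & arbitrary if $N\leq 7$; identical if $N\leq 8$ & \ref{th:eq-small}\\ \hline
RE & $N-3$ arbitrary, three generic & \ref{th:three}\\ \hline
RE with vortex $N$ at a pole & $N-1$ arbitrary, $\Gamma_N$ outside a finite set & \ref{th:polar}\\ \hline
RE & arbitrary if $N\leq 4$ & \ref{th:nogen}\\ \hline
RE with $n\leq 2m+1$ rings of $m$ vortices & identical & \ref{th:nogen}\\ \hline
\end{tabular}
\end{center}
\caption{Finiteness results for positive strengths. Those on RE hold for every $\omega\neq0$.}
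\label{tab:summary}
\end{table}

\subsubsection*{Stability.}
For the positive strengths covered by Theorem \ref{th:three}, the picture which emerges from the computations of \cite{CGGL} holds for every $N$ (Theorem \ref{th:stable}). The RE form finitely many analytic branches parametrised by $\omega$. There is an orbitally stable RE for every $\omega\neq0$. Every ground state, degenerate or not, is stable, and a branch of orbitally stable RE emanates from its orbit.

\subsubsection*{Method.}
A continuum of RE extends to a complex algebraic curve, which we study at its poles. This general strategy is that of \cite{HM,AK}. The idea of taking residues of $dH$ along such a curve is used by Xue \cite{Xue}, who obtains one integer relation among the products $\Gamma_i\Gamma_j$ at each pole.

We represent each vortex by two points of the Riemann sphere, itself and its antipode, and obtain a relation for {\em individual clusters} of these points (Lemmas \ref{lem:balance} and \ref{lem:residue}). For equilibria the relation has an explicit form which one vortex suffices to violate. For RE two more facts are used: a family along which all the latitudes are constant is rigid (Lemma \ref{lem:rigid}), and a vortex of generic strength cannot change its latitude (Lemma \ref{lem:height}).

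We do not settle the case of $N$ identical vortices without symmetry. It remains open for equilibria when $N\geq 9$ and for RE when $N\geq5$. We make no claim of non-degeneracy either.

\subsection{Structure of the paper}
Section \ref{s:prelim} fixes the notation and recalls what we need on stability and on semialgebraic sets. Section \ref{s:arcs} derives the identities satisfied by any continuous family of RE. They are applied to equilibria in section \ref{s:eq} and to RE in section \ref{s:RE}. Section \ref{s:stable} treats branches and their stability.

\section{Preliminaries}\label{s:prelim}

In this section we recall the variational description of RE and the notion of stability. We then reduce finiteness to a question about algebraic arcs. Throughout the paper $N\geq3$ and the strengths are non-zero real numbers.

\subsection{Equations of motion and relative equilibria}

The phase space is $M=\{v\in(S^2)^N : v_i\neq v_j \text{ for } i\neq j\}$. With $H$ given by \eqref{eq:H}, the equations of motion are
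\[
\Gamma_j\dot v_j=-v_j\times\nabla_{v_j}H,\qquad j=1,\dots,N.
\]
They are equivariant under the diagonal action of $SO(3)$, and they conserve $H$ and the momentum $\Phi(v)=\sum_i\Gamma_iv_i$. Since $N\geq 3$, the map $\Phi:M\to\R^3$ is a submersion. We write $SO(2)$ for the group of rotations about $e_3=(0,0,1)$, and we use the invariants
\[
\rho_{ij}:=\tfrac14\|v_i-v_j\|^2,\qquad h_i:=v_i\cdot e_3 .
\]
The $\rho_{ij}$ determine $v$ up to at most two $SO(3)$-orbits. Together with the \defn{heights} $h_i$, they determine $v$ up to at most two $SO(2)$-orbits.

A pair $(a,\omega)\in M\times\R$ is a RE if the solution through $a$ is the uniform rotation about $e_3$ with angular velocity $\omega$. Equivalently \cite[Proposition 2.3]{CGGL}, $a$ is a critical point of the augmented Hamiltonian
\[
H_\omega:=H-\omega\Phi_3,\qquad \Phi_3=\sum_i\Gamma_ih_i .
\]
We always count equilibria ($\omega=0$) modulo $SO(3)$, and RE with $\omega\neq0$ modulo $SO(2)$. For a set of indices $S$ we put
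\[
\Gamma_S:=\sum_{i\in S}\Gamma_i,\qquad L_S:=\sum_{i<j,\; i,j\in S}\Gamma_i\Gamma_j,
\]
and $\Gamma:=\Gamma_1+\dots+\Gamma_N$ is the total strength.

\subsection{Stability}

Let $G$ be $SO(2)$ or $SO(3)$. Following Patrick \cite{Patrick}, we say that $a\in M$ is \defn{$G$-stable} if each neighbourhood of the orbit $G.a$ contains a forward invariant neighbourhood of $a$. For a RE with $\omega\neq0$ the orbit $SO(2).a$ is the periodic trajectory, so $SO(2)$-stability is \defn{orbital stability}. We use the classical argument of Dirichlet in the following form.

\begin{lemma}\label{lem:dirichlet}
Let $f:M\to\R$ be a smooth $G$-invariant first integral. Let $Y$ be either $M$, or a level set $\Phi^{-1}(\mu)$ which is $G$-invariant. If $f|_Y$ has finitely many critical orbits, then each local minimum $a$ of $f|_Y$ is $G$-stable, and $f>f(a)$ on $Y\setminus G.a$ near $G.a$.
\end{lemma}

\begin{proof}
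A point of $Y$ close to $G.a$ at which $f=f(a)$ is again a local minimum, and hence critical. By finiteness it lies on $G.a$ if it is close enough. This proves the last claim.

Let $g=|f-f(a)|$ if $Y=M$, and $g=|f-f(a)|+\|\Phi-\mu\|$ otherwise. Then $g$ is a continuous first integral whose zero set, near $G.a$, is $G.a$. Let $U$ be a small open neighbourhood of $G.a$ with compact closure in $M$, and put $\epsilon=\min_{\partial U}g>0$. The set $U\cap\{g<\epsilon\}$ is an invariant neighbourhood of $a$.
\end{proof}

\subsection{Semialgebraic sets and arcs of relative equilibria}

We use the following standard facts \cite[Chapters 2, 8 and 9]{BCR}.
\begin{enumerate}
\item[(S1)] A set defined from semialgebraic sets by a first order formula is semialgebraic. A semialgebraic subset of $\R$ is a finite union of points and intervals.
\item[(S2)] A surjective semialgebraic map has a semialgebraic section. A semialgebraic subset of $\R\times\R^k$ with finite fibres over $\R$ is a finite union of points and of graphs of semialgebraic maps defined on open intervals.
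\item[(S3)] A semialgebraic function of one variable $s$ is algebraic over $\R(s)$. Outside a finite set it is analytic, and locally constant or strictly monotone. If it is bounded then it has one-sided limits.
\item[(S4)] A semialgebraic set with empty interior lies in the zero set of a non-zero polynomial.
\end{enumerate}
Since $dH_\omega$ is rational, being a RE is a semialgebraic condition on the strengths, $a$ and $\omega$.

\begin{definition}
An \defn{arc of RE} with angular velocity $\omega$ is an analytic semialgebraic map $s\mapsto v(s)$ from an open interval to the set of critical points of $H_\omega$. It is \defn{non-trivial} if some $\rho_{ij}$ is non-constant along it or, in the case $\omega\neq0$, if some $\rho_{ij}$ or some $h_i$ is non-constant.
\end{definition}

\begin{lemma}\label{lem:arc}
If a semialgebraic set $E$ of critical points of $H_\omega$ meets infinitely many orbits, then it contains a non-trivial arc. Moreover, the strengths for which some $\omega\neq0$ has infinitely many RE form a semialgebraic set. The same is true of equilibria, and of RE with $v_N$ at a pole.
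\end{lemma}

\begin{proof}
The set $E$ meets infinitely many orbits if and only if one of the relevant invariants $f$ takes infinitely many values on $E$. By (S1) this means that $f(E)$ contains an interval, which is a first order condition. In that case (S2) and (S3) give an arc in $E$ with $f(v(s))=s$.
\end{proof}

The variable $s$ and the coordinates of an arc generate a finite extension $\K$ of $\C(s)$. Thus $\K$ is the field of meromorphic functions on a compact connected Riemann surface $X$ \cite[\S8]{Forster}. At each point $x\in X$, a local coordinate $t$ embeds $\K$ in the field $\C((t))$ of Laurent series. We write $\ord$ for the order at $x$, and $O(t)$ for any series of order at least $1$. Recall that a function without poles on $X$ is constant, and that the orders of a non-zero function at all the points of $X$ add up to zero.

\section{Degenerations of an arc of relative equilibria}\label{s:arcs}

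In this section we fix $\omega\in\R$ and an arc of RE, and we analyse it near a point of $X$. Subsection \ref{ss:nodes} writes the equations in complex form. Subsections \ref{ss:discs} and \ref{ss:lateral} derive the two identities on which the paper rests.

\subsection{Nodes}\label{ss:nodes}

For $v_i=(v_i^1,v_i^2,v_i^3)$, the stereographic coordinates of $v_i$ and of $-v_i$ are
\[
z_i=\frac{v_i^1+\sqrt{-1}\,v_i^2}{1+v_i^3},\qquad y_i=-\frac{v_i^1+\sqrt{-1}\,v_i^2}{1-v_i^3}=-\frac{1}{\bar z_i}.
\]
We call them the \defn{nodes} of the $i^{th}$ vortex. If this vortex stays at the North pole along the arc then $(z_i,y_i)=(0,\infty)$, and if it stays at the South pole then $(z_i,y_i)=(\infty,0)$. Otherwise $z_i$ and $y_i$ are non-zero elements of $\K$. The $2N$ nodes are labelled objects, and we denote them by $p,q$. We have $z_i\neq z_j$ and $y_i\neq y_j$ for $i\neq j$, and $z_i\neq y_i$. The equality $z_i=y_j$ holds if and only if $v_j\equiv-v_i$.

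The formula for the chordal distance gives
\begin{equation}\label{eq:rho}
\rho_{ij}=\frac{(z_i-z_j)(y_i-y_j)}{(z_i-y_i)(z_j-y_j)},\qquad h_i=\frac{y_i+z_i}{y_i-z_i}.
\end{equation}
If a node equals $\infty$ then $h_i=\pm1$ for its vortex, and the formula for $\rho_{ij}$ holds, up to sign, after deleting the factors which contain that node. In all cases the numerator and the denominator have the same number of factors. Replacing $v_j$ by $-v_j$ shows that $1-\rho_{ij}$ is given by the same formula with $z_j$ and $y_j$ exchanged.

Define symmetric weights on pairs of nodes by
\[
w(z_i,z_j)=w(y_i,y_j)=\Gamma_i\Gamma_j\quad(i\neq j),\qquad w(z_i,y_i)=-\Gamma_i(\Gamma-\Gamma_i),
\]
and $w=0$ on all other pairs. Note that $\sum_qw(p,q)=0$ for each $p$. Pairs of weight zero are omitted from all the sums below. By \eqref{eq:rho}, up to a constant,
\[
-H_\omega=\sum_{\{p,q\}}w(p,q)\ln(p-q)+\omega\sum_i\Gamma_ih_i .
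\]
The derivatives of $H_\omega$ with respect to $z_i$ and $\bar z_i$ vanish along the arc. Hence, for each finite node $p$, belonging to the vortex $i=i(p)$, we have the following identity in $\K$:
\begin{equation}\label{eq:E}
E_p:=\sum_{q\neq\infty}\frac{w(p,q)}{p-q}+\omega\Gamma_i\frac{\partial h_i}{\partial p}=0,
\qquad
\frac{\partial h_i}{\partial z_i}=\frac{2y_i}{(y_i-z_i)^2},\quad
\frac{\partial h_i}{\partial y_i}=\frac{-2z_i}{(y_i-z_i)^2}.
\end{equation}
For a vortex at a pole we read $\partial h_i/\partial p=0$. Its finite node is a local coordinate near that pole, and the expression for the derivative extends there by continuity.

\subsection{Discs and the balance identity}\label{ss:discs}

Fix $x\in X$. A \defn{disc of level} $r\in\Z$ is a set
\[
D=\{f\in\C((t)):\ord(f-c)\geq r\},\qquad c\in \C((t)).
\]
Any element of $D$ may serve as its centre $c$. Two discs are nested or disjoint, and $\infty$ belongs to no disc. A disc $D$ divides the vortices into four sets:
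\[
\begin{aligned}
A&=\{i:z_i\in D,\ y_i\in D\},&\qquad P&=\{i:z_i\in D,\ y_i\notin D\},\\
B&=\{i:z_i\notin D,\ y_i\notin D\},&\qquad Q&=\{i:z_i\notin D,\ y_i\in D\}.
\end{aligned}
\]
We call $D$ \defn{separating} if both $A$ and $B$ are non-empty. For $i\neq j$ put
\[
\varepsilon_{ij}(D):=\begin{cases}1&\text{if $i,j\in P$ or $i,j\in Q$,}\\ -1&\text{if one of $i,j$ is in $A$ and the other is in $B$,}\\ 0&\text{otherwise.}\end{cases}
\]
Define $\varepsilon'_{ij}(D)$ in the same way, except that the value $1$ is taken when one of $i,j$ is in $P$ and the other is in $Q$.

\begin{lemma}\label{lem:order}
We have $\ord\rho_{ij}=\sum_D\varepsilon_{ij}(D)$, where the sum runs over the discs of all levels and has finitely many non-zero terms. If $v_j\not\equiv-v_i$ then, likewise, $\ord(1-\rho_{ij})=\sum_D\varepsilon'_{ij}(D)$.
\end{lemma}

\begin{proof}
Say that a factor $p-q$ of \eqref{eq:rho} lies in $D$ if $p,q\in D$. Inspection of the cases shows that $\varepsilon_{ij}(D)$ is the number of factors of the numerator which lie in $D$, minus the number of factors of the denominator which lie in $D$.

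Take $R$ so large that all the finite nodes belong to one disc of level $-R$. Then $\ord(p-q)+R$ is the number of discs of level $>-R$ which contain $p$ and $q$. The numerator and the denominator have equally many factors, so the terms $R$ cancel, and the discs of level $\leq-R$ have $\varepsilon_{ij}=0$. This proves the first formula. The second follows by exchanging $z_j$ and $y_j$.
\end{proof}

In particular, if no disc at any point of $X$ is separating, then all the $\rho_{ij}$ are constant. The first observation in the proof also gives the total weight of a disc:
\begin{equation}\label{eq:wD}
w(D):=\sum_{\{p,q\}\subset D}w(p,q)=\sum_{i<j}\Gamma_i\Gamma_j\,\varepsilon_{ij}(D)=L_P+L_Q-\Gamma_A\Gamma_B .
\end{equation}

\begin{lemma}[Balance identity]\label{lem:balance}
For every disc $D$ and every $c\in D$,
\begin{equation}\label{eq:flux}
w(D)+\omega\sum_{p\in D}\Gamma_{i(p)}\,(p-c)\frac{\partial h_{i(p)}}{\partial p}=O(t).
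\end{equation}
If $\omega=0$, or if $0\in D$, then
\begin{equation}\label{eq:balance}
\Gamma_A\Gamma_B=L_P+L_Q .
\end{equation}
\end{lemma}

\begin{proof}
Multiply $E_p$ by $p-c$ and add over the nodes $p\in D$. A pair $\{p,q\}\subset D$ contributes
\[
w(p,q)\left(\frac{p-c}{p-q}+\frac{q-c}{q-p}\right)=w(p,q).
\]
If $D$ has level $r$, $p\in D$ and $q\notin D$, then $\ord(p-c)\geq r>\ord(p-q)$, so this pair contributes $O(t)$. This proves \eqref{eq:flux}. Since $w(D)$ is a constant, \eqref{eq:balance} follows when $\omega=0$.

If $0\in D$ take $c=0$. The two nodes of a vortex $i\in A$ contribute a multiple of $z_i\,\partial h_i/\partial z_i+y_i\,\partial h_i/\partial y_i=0$. A vortex $i\in P\cup Q$ contributes nothing if it is at a pole. Otherwise it contributes a multiple of $z_iy_i/(y_i-z_i)^2$, which is $O(t)$ because $\ord z_i\neq\ord y_i$. Hence $w(D)=0$ again.
\end{proof}

\subsection{Lateral discs and the residue identity}\label{ss:lateral}

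When $\omega\neq0$, the second term of \eqref{eq:flux} need not be small for discs which avoid $0$. Each such disc is contained in exactly one \defn{lateral disc}, by which we mean a disc of the form
\[
D=\{f:\ord(f-c)>\ord c\},\qquad c\neq0 .
\]
For distinct $p,q\in D$ we define the \defn{depth} $d(p,q):=\ord(p-q)-\ord c$, which is a positive integer. For $i\in A$ we write $d_i:=d(z_i,y_i)$. By \eqref{eq:rho}, the height $h_i$ has a pole at $x$ if and only if $i\in A$ for some lateral disc.

Dividing all the nodes by $c$ preserves the heights, the depths and the equations \eqref{eq:E}. When we study one lateral disc we may therefore \defn{normalise} it to be $D=1+t\,\C[[t]]$. After this normalisation \eqref{eq:E} shows that, for a node $p\in D$ of the vortex $i$,
\begin{equation}\label{eq:dh}
\ord\frac{\partial h_i}{\partial p}=-2d_i\quad\text{if } i\in A,\qquad\qquad \ord\frac{\partial h_i}{\partial p}\geq0\quad\text{if } i\in P\cup Q.
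\end{equation}

\begin{lemma}[Residue identity]\label{lem:residue}
For every $\omega$ and every lateral disc $D$,
\begin{equation}\label{eq:residue}
\sum_{\substack{i<j\\ z_i,z_j\in D}}\Gamma_i\Gamma_j\,d(z_i,z_j)+\sum_{\substack{i<j\\ y_i,y_j\in D}}\Gamma_i\Gamma_j\,d(y_i,y_j)=\sum_{i\in A}\Gamma_i(\Gamma-\Gamma_i)\,d_i .
\end{equation}
\end{lemma}

\begin{proof}
Normalise $D$ and let $\theta=t\,d/dt$, so that $\theta p=O(t)$ for $p\in D$. Multiply $E_p$ by $\theta p$ and add over the nodes $p\in D$. If $q\notin D$ then $\ord(p-q)\leq0$, so the pair $\{p,q\}$ contributes $O(t)$. By \eqref{eq:dh}, so do the terms in $\omega$ with $i\in P\cup Q$. What remains is
\[
\sum_{\{p,q\}\subset D}w(p,q)\frac{\theta(p-q)}{p-q}+\omega\,\theta\sum_{i\in A}\Gamma_ih_i=O(t).
\]
The constant term of $\theta f$ is zero for every Laurent series $f$, and that of $\theta f/f$ is $\ord f$. Taking constant terms gives $\sum w(p,q)\,d(p,q)=0$, which is \eqref{eq:residue}.
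\end{proof}

The next lemma shows that a non-trivial arc always has a lateral disc for which \eqref{eq:residue} is a real constraint.

\begin{lemma}\label{lem:rigid}
Suppose that $\Gamma_S\neq0$ for every non-empty set of indices $S$. If all the heights are constant along an arc of RE, then so are all the $\rho_{ij}$. Consequently, a non-trivial arc has, at some point of $X$, a lateral disc with $A\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose that the heights are constant and that $D$ is a separating disc. Then $0\in D$, since otherwise $D$ would lie in a lateral disc with $A\neq\emptyset$ and some height would have a pole. Hence \eqref{eq:balance} holds.

If $i\in P$ then $z_i/y_i=O(t)$, so $h_i=1+O(t)$. As $h_i$ is constant, the vortex $i$ stays at the North pole. Only one vortex can do so, and thus $|P|\leq1$. In the same way $|Q|\leq1$. Then \eqref{eq:balance} gives $\Gamma_A\Gamma_B=0$, contrary to the hypothesis. So there is no separating disc, and the $\rho_{ij}$ are constant by Lemma \ref{lem:order}.

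It follows that along a non-trivial arc some height is non-constant, and so has a pole.
\end{proof}

\section{Finiteness of equilibria}\label{s:eq}

In this section $\omega=0$, so the balance identity \eqref{eq:balance} holds for every disc. We first treat arbitrary $N$, and then the values of $N$ for which there are no exceptional strengths.

\subsection{Any number of vortices}

\begin{theorem}\label{th:eq-one}
Suppose that $\Gamma_S\neq0$ for every non-empty $S\subset\{1,\dots,N-1\}$, as is the case if $\Gamma_1,\dots,\Gamma_{N-1}$ are positive. Then there are finitely many equilibria modulo $SO(3)$, unless
\begin{equation}\label{eq:list}
\Gamma_N=\frac{L_P+L_Q}{\Gamma_B}-\Gamma_{A'}
\end{equation}
for some partition $\{1,\dots,N-1\}=A'\sqcup B\sqcup P\sqcup Q$ with $B\neq\emptyset$. In particular, at most $4^{N-1}$ values of $\Gamma_N$ are exceptional.
\end{theorem}

\begin{proof}
Suppose that $\Gamma_N$ is not of the form \eqref{eq:list} and that there is a non-trivial arc of equilibria. If $N\in A$ for a separating disc, then \eqref{eq:balance} gives \eqref{eq:list} with $A'=A\setminus\{N\}$. If $N\in B$ the same holds with $A$ and $B$ exchanged. Therefore $N\in P\cup Q$ for every separating disc, at every point of $X$.

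It follows that $\varepsilon_{Nj}(D)\geq0$ and $\varepsilon'_{Nj}(D)\geq0$ for all $j$ and all $D$. By Lemma \ref{lem:order} the functions $\rho_{Nj}$ have no poles, so they are non-zero constants. Their orders vanish, and thus $\varepsilon_{Nj}(D)=0$ for all $D$. Similarly, $\varepsilon'_{Nj}(D)=0$ for all $D$ unless $v_j\equiv-v_N$.

Since the arc is non-trivial, there is a separating disc $D$. Say that $N\in P$, the case $N\in Q$ being symmetric. The vanishing of $\varepsilon_{Nj}(D)$ shows that $P=\{N\}$. That of $\varepsilon'_{Nj}(D)$ shows that every vortex in $Q$ is antipodal to $v_N$, so $|Q|\leq1$. Then \eqref{eq:balance} gives $\Gamma_A\Gamma_B=0$. This is impossible, because $A$ and $B$ are non-empty subsets of $\{1,\dots,N-1\}$. The theorem follows from Lemma \ref{lem:arc}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item If $\Gamma_1=\dots=\Gamma_{N-1}=1$, the numbers \eqref{eq:list} are rational with denominator at most $N-1$. So there are finitely many equilibria if $\Gamma_N$ is irrational, or if $0<|\Gamma_N-1|<1/(N-1)$.
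\item Exceptional values do occur with mixed signs. Place a vortex of strength $-\frac12$ at each pole, and two vortices of strength $1$ at opposite points of a parallel. By \eqref{eq:E} this is an equilibrium for every choice of the parallel. The strengths $(1,1,-\frac12,-\frac12)$ satisfy the hypothesis of the theorem, and \eqref{eq:list} holds with $A'=\{2,3\}$, $B=\{1\}$.
\end{enumerate}
\end{remark}

\subsection{At most eight vortices}

\begin{theorem}\label{th:eq-small}
There are finitely many equilibria modulo $SO(3)$ if $N\leq7$ and the strengths are positive, and also if $N=8$ and the strengths are equal.
\end{theorem}

The proof needs one more property of discs. After a fixed rotation of the arc we may assume that no vortex stays at a pole, so that all the nodes are finite.

\begin{lemma}\label{lem:two}
If $\omega=0$ and the strengths are positive, then $|A|\neq1$ and $|B|\neq1$ for every disc.
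\end{lemma}

\begin{proof}
Let $D$ have level $r$ and suppose that $A=\{i\}$. Add the equations $E_{z_j}=0$ over all $z_j\in D$. The terms which involve two nodes $z_j,z_k\in D$ cancel. The term $w(z_i,y_i)/(z_i-y_i)$ is non-zero and has order at most $-r$. Every other term involves a node outside $D$, and has order greater than $-r$. This is a contradiction.

For $B$, choose $c\in D$ which is not a node and put $p'=1/(p-c)$ for each node. We have
\[
\frac1{p'-q'}=(p-c)-\frac{(p-c)^2}{p-q}.
\]
Since $\sum_qw(p,q)=0$, the points $p'$ also satisfy \eqref{eq:E} with $\omega=0$. Moreover, $p\notin D$ if and only if $p'$ lies in the disc $\{f:\ord f>-r\}$. The first part of the proof, applied to this disc, gives $|B|\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eq-small}]
By Lemmas \ref{lem:arc} and \ref{lem:order}, it suffices to show that an arc of equilibria has no separating disc. Put
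\[
e(D):=\sum_{i<j}\varepsilon_{ij}(D)=\binom{|P|}{2}+\binom{|Q|}{2}-|A|\,|B| .
\]
If $D$ is not separating then $L_P+L_Q=0$ by \eqref{eq:balance}. Hence $|P|,|Q|\leq1$ and $e(D)=0$. If $D$ is separating then $|A|,|B|\geq2$ by Lemma \ref{lem:two}.

Let $N\leq7$. A separating disc has $|P|+|Q|\leq3$, so $e(D)\leq3-4<0$. On the other hand, the sum of $e(D)$ over all discs and all points of $X$ is the sum of the orders of $\prod_{i<j}\rho_{ij}$, which is zero. Therefore no disc is separating.

Let $N=8$ with equal strengths. Now \eqref{eq:balance} says that $e(D)=0$. As above, this excludes separating discs with $|P|+|Q|\leq3$. The remaining case is $|A|=|B|=2$ and $|P|+|Q|=4$. Then $\binom{|P|}{2}+\binom{|Q|}{2}$ equals $6$, $3$ or $2$, and not $4$.
\end{proof}

For nine identical vortices the sizes $(|A|,|B|,|P|,|Q|)=(2,2,3,2)$ satisfy \eqref{eq:balance}, and this is where the argument stops. Lemma \ref{lem:dirichlet} now gives the following.

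\begin{corollary}
Suppose that the strengths are positive, and that Theorem \ref{th:eq-one} or Theorem \ref{th:eq-small} gives finiteness. Then every local minimum of $H$, and in particular every ground state, is $SO(3)$-stable.
\end{corollary}

\section{Finiteness of relative equilibria}\label{s:RE}

We now take $\omega\neq0$. By Lemma \ref{lem:rigid}, our task is to exclude lateral discs with $A\neq\emptyset$. We do so by genericity in subsections \ref{ss:three} and \ref{ss:polar}, and by a counting argument in subsection \ref{ss:nogen}.

We say that a list of strengths is \defn{non-neutral} if no linear combination of them with non-negative integer coefficients, not all zero, vanishes. Strengths of one sign are non-neutral, and so are strengths which are linearly independent over $\Q$.

\subsection{Three vortices of generic strength}\label{ss:three}

\begin{theorem}\label{th:three}
Let $N\geq3$ and let $\Gamma_1,\dots,\Gamma_{N-3}$ be non-neutral. There is a non-zero real polynomial $\Theta$ in three variables with the following property. If $\Theta(\Gamma_{N-2},\Gamma_{N-1},\Gamma_N)\neq0$, then
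\begin{enumerate}
\item[{\em(F)}] there are finitely many equilibria modulo $SO(3)$ and, for every $\omega\neq0$, finitely many RE with angular velocity $\omega$ modulo $SO(2)$.
\end{enumerate}
\end{theorem}

The proof relies on the following lemma. It is an algebraic form of the familiar rule for differentiating a critical value with respect to a parameter.

\begin{lemma}\label{lem:height}
Let $\omega\neq0$ and suppose that $\Gamma_k$ is transcendental over the field generated over $\Q$ by the other strengths. Then $h_k$ is constant along every arc of RE with angular velocity $\omega$.
\end{lemma}

\begin{proof}
The $\rho_{ij}$ and $h_i$ are rational functions of the finite nodes with rational coefficients. By the chain rule, every derivation $\xi$ of the field $\K$ therefore satisfies
\begin{equation}\label{eq:der}
\sum_{i<j}\Gamma_i\Gamma_j\frac{\xi\rho_{ij}}{\rho_{ij}}+\omega\sum_i\Gamma_i\,\xi h_i=\sum_{p\neq\infty}E_p\,\xi p=0 .
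\end{equation}
First take $\xi=\delta:=d/ds$. Then \eqref{eq:der} shows that the differential $\omega\,d\Phi_3$ on $X$ is a linear combination of the differentials $d\rho_{ij}/\rho_{ij}$, and so has at most simple poles. But the differential of a non-constant meromorphic function has a pole of order at least two. Hence $\delta\Phi_3=0$.

In characteristic zero, a derivation may be prescribed freely on a transcendence basis, and it extends uniquely to algebraic extensions \cite[Chapter VIII, \S5]{Lang}. So there is a derivation $\partial$ of $\C$ with $\partial\Gamma_k=1$ and $\partial\Gamma_j=0$ for $j\neq k$. Extend it to $\K$ by $\partial s=0$. The commutator $[\partial,\delta]$ is a derivation which vanishes on $\C(s)$, and hence on $\K$. In particular $\partial(\delta f/f)=\delta(\partial f/f)$ for all non-zero $f\in\K$.

Apply $\partial$ to \eqref{eq:der} with $\xi=\delta$, apply $\delta$ to \eqref{eq:der} with $\xi=\partial$, and subtract. Only the terms in which $\partial$ acts on the coefficients survive:
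\[
\sum_{j\neq k}\Gamma_j\frac{\delta\rho_{kj}}{\rho_{kj}}+\omega\,\delta h_k+(\partial\omega)\,\delta\Phi_3=0 .
\]
The last term is zero. Thus $dh_k$ has at most simple poles on $X$, and $h_k$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
Let $k_0=\Q(\Gamma_1,\dots,\Gamma_{N-3})$ and $T=\{N-2,N-1,N\}$. Assume first that the strengths $\Gamma_k$, $k\in T$, are algebraically independent over $k_0$. Then $\Gamma_S\neq0$ for every non-empty $S$, and $\Gamma_N$ is not of the form \eqref{eq:list}. By Theorem \ref{th:eq-one} there are finitely many equilibria.

Suppose that some $\omega\neq0$ has infinitely many RE. Lemmas \ref{lem:arc} and \ref{lem:rigid} give an arc and a lateral disc $D$ with $A\neq\emptyset$. By Lemma \ref{lem:height} the heights $h_k$, $k\in T$, have no poles, so $A\cap T=\emptyset$. The identity \eqref{eq:residue} is a polynomial relation over $k_0$ among the $\Gamma_k$, $k\in T$. It must therefore hold coefficient by coefficient.

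If a vortex $k\in T$ had no node in $D$, then $\Gamma_k$ would enter \eqref{eq:residue} only through $\Gamma$. Its coefficient would be $\sum_{i\in A}\Gamma_id_i$, which is non-zero since $\Gamma_1,\dots,\Gamma_{N-3}$ are non-neutral. So each of the three vortices of $T$ has exactly one node in $D$. Two of these nodes are of the same kind, say $z_k,z_l\in D$. The monomial $\Gamma_k\Gamma_l$ then has the coefficient $d(z_k,z_l)>0$ on the left of \eqref{eq:residue}. It does not occur on the right, because $A\cap T=\emptyset$. This contradiction proves (F).

The triples for which (F) fails form a semialgebraic set, by Lemma \ref{lem:arc}. We have shown that this set contains no triple which is algebraically independent over $k_0$. Such triples are dense in $\R^3$ because $k_0$ is countable. Hence the set has empty interior, and (S4) provides $\Theta$.
\end{proof}

\subsection{A polar vortex}\label{ss:polar}

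For configurations with a vortex on the axis of rotation, one generic strength is enough.

\begin{theorem}\label{th:polar}
Let $\Gamma_1,\dots,\Gamma_{N-1}$ be non-neutral. For all but finitely many values of $\Gamma_N$, and for every $\omega\neq0$, there are finitely many RE with angular velocity $\omega$ and $v_N=\pm e_3$, modulo $SO(2)$.
\end{theorem}

\begin{proof}
Let $k_0=\Q(\Gamma_1,\dots,\Gamma_{N-1})$ and suppose that $\Gamma_N\notin k_0$. Then $\Gamma_S\neq0$ for every non-empty $S$. A non-trivial arc of such RE would have a lateral disc with $A\neq\emptyset$, by Lemma \ref{lem:rigid}. The nodes of the vortex $N$ are $0$ and $\infty$, which lie in no lateral disc. So \eqref{eq:residue} gives $\Gamma_N\sum_{i\in A}\Gamma_id_i\in k_0$. The sum is a non-zero element of $k_0$, and we have a contradiction.

The exceptional values of $\Gamma_N$ therefore form a countable set. This set is semialgebraic by Lemma \ref{lem:arc}, so it is finite.
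\end{proof}

\subsection{Results without genericity}\label{ss:nogen}

As in \cite{CGGL}, a configuration is \defn{$\Z_m$-symmetric with $n$ rings} if it consists of $n$ regular $m$-gons, each inscribed in a parallel, and possibly of vortices at the poles.

\begin{theorem}\label{th:nogen}
Let $\omega\neq0$.
\begin{enumerate}
\item If $N\leq4$ and the strengths are positive, there are finitely many RE with angular velocity $\omega$ modulo $SO(2)$.
\item If the strengths are equal, $m\geq2$ and $n\leq2m+1$, there are finitely many $\Z_m$-symmetric RE with $n$ rings and angular velocity $\omega$ modulo $SO(2)$.
\end{enumerate}
\end{theorem}

The proof needs a finer description of a lateral disc $D$ with $A\neq\emptyset$. Normalise $D$, put $\ell=\max_{i\in A}d_i$, and call $i\in A$ \defn{extremal} if $d_i=\ell$. Form a bipartite graph as follows. On one side, take a vertex for each disc of level $\ell+1$ which contains the node $z_i$ of some extremal vortex. On the other side do the same with the nodes $y_i$. Each extremal vortex $i$ is an edge, joining the vertices of $z_i$ and $y_i$.

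\begin{lemma}\label{lem:graph}
Suppose that $\omega\neq0$ and that the strengths are positive.
\begin{enumerate}
\item For $i\neq j$, the depths $d(z_i,z_j)$ and $d(y_i,y_j)$ of nodes in $D$ are at most $2\ell$.
\item Every vertex of the graph has at least two distinct neighbours. In particular the graph has a cycle of length at least four.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D'\subset D$ be a disc of level $2\ell+1$. By \eqref{eq:dh}, the sum in \eqref{eq:flux} for $D'$ is $O(t)$, so $w(D')=0$. No vortex has both nodes in $D'$. Thus $L_P+L_Q=0$ for $D'$, and $D'$ contains at most one node of each kind.

(ii) Let $D'$ be a disc of level $\ell+1$ which contains the node $z_i$ of an extremal vortex. Add the equations $E_{z_j}=0$ over all $z_j\in D'$. The terms which involve two nodes $z_j,z_k\in D'$ cancel. The other terms $w(z_j,q)/(z_j-q)$ have $q\notin D'$, so their order is at least $-\ell$. By \eqref{eq:dh}, only the extremal vortices contribute to the coefficient of $t^{-2\ell}$. Writing $y_j-z_j=\eta_jt^\ell+\cdots$ for them, we get
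\[
\sum_{j\text{ extremal},\ z_j\in D'}\frac{\Gamma_j}{\eta_j^{2}}=0 .
\]
If the corresponding nodes $y_j$ all belonged to one disc of level $\ell+1$, the $\eta_j$ would be equal and the sum could not vanish. The vertices on the other side are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nogen}]
Suppose that the claim fails. By Lemmas \ref{lem:arc} and \ref{lem:rigid}, there is an arc of RE of the given type with a lateral disc $D$ for which $A\neq\emptyset$. Normalise $D$. By Lemma \ref{lem:graph} there are at least four extremal vortices.

(i) We must have $N=4$, and the graph is a cycle of length four. Since it is connected, all eight nodes lie in one disc of level $\ell$. The depth $d(p,q)$ is the number of discs $D'\subset D$ which contain $p$ and $q$, so \eqref{eq:residue} may be written as
\[
\sum_{D'\subset D}w(D')=0 .
\]
A disc $D'\subset D$ of level at most $\ell$ contains all the nodes or none, and has $w(D')=0$ by \eqref{eq:wD}. A disc of higher level has $A=\emptyset$, so $w(D')=L_P+L_Q\geq0$. This is strictly positive for the vertices of the cycle, a contradiction.

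(ii) After rescaling $\omega$ we may take all the strengths equal to $1$. There are finitely many ways to assign the vortices to the rings and poles, so we may fix one along the arc. The nodes $z_i$ of one ring differ by factors which are distinct roots of unity, so at most one of them lies in $D$. The nodes of a polar vortex are not in $D$. Hence the number $k$ of nodes $z_i$ in $D$ satisfies $4\leq k\leq n$.

By Lemma \ref{lem:graph}(ii), some disc of level $\ell+1$ contains at least two of these $k$ nodes and omits at least two. So at least $2(k-2)$ of the pairs have depth at most $\ell$. By Lemma \ref{lem:graph}(i), the first sum in \eqref{eq:residue} is at most
\[
2\ell\binom k2-2(k-2)\ell=\ell\,(k^2-3k+4)\leq\ell\,(n^2-3n+4).
\]
The second sum obeys the same bound, while the right hand side of \eqref{eq:residue} is at least $4(N-1)\ell$. It follows that $2N\leq n^2-3n+6$. But $2N\geq2mn\geq n(n-1)$, and $n(n-1)>n^2-3n+6$ for $n\geq4$. This is a contradiction.
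\end{proof}

\section{Stable branches of relative equilibria}\label{s:stable}

We finish with the dynamical consequences of property (F). The theorem below applies, for every $N$, to the positive strengths of Theorem \ref{th:three}. By Theorems \ref{th:eq-small} and \ref{th:nogen} it also applies to all positive strengths when $N\leq4$.

\begin{theorem}\label{th:stable}
Suppose that the strengths are positive and that {\em (F)} holds.
\begin{enumerate}
\item There is a finite set $Z\subset\R$, containing $0$, with the following property. On each component $J$ of $\R\setminus Z$ there are finitely many analytic maps $a_1,\dots,a_k:J\to M$ such that the configurations of the RE with angular velocity $\omega\in J$ are exactly the orbits $SO(2).a_l(\omega)$.
\item For every $\omega\neq0$, each local minimum of $H_\omega$ is an orbitally stable RE. In particular, an orbitally stable RE exists for every $\omega\neq0$.
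\item For all but finitely many $\mu\in\R$, each local minimum of the restriction of $H$ to $\Phi^{-1}(\mu e_3)$ is an orbitally stable RE.
\item Let $a_0$ be a local minimum of $H$, for instance a ground state. Then $a_0$ is $SO(3)$-stable. Moreover, there are $\omega_0>0$ and an analytic branch $(a(\omega),\omega)$, $0<\omega<\omega_0$, of orbitally stable RE such that $a(\omega)$ converges to a point of $SO(3).a_0$ as $\omega\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $N\geq3$, some vortex is not at a pole. Each $SO(2)$-orbit contains exactly one configuration in which the first such vortex lies in the half-plane $\{v^1>0,\ v^2=0\}$. The RE with $\omega\neq0$ which are normalised in this way form a semialgebraic set $\mathcal R$. By (F) it has finite fibres over $\omega$. The claim follows from (S2) and (S3), which also show that the $a_l$ are semialgebraic.

(ii) The function $H_\omega$ is an $SO(2)$-invariant first integral with finitely many critical orbits, so Lemma \ref{lem:dirichlet} applies. A minimum exists because $H_\omega$ tends to $+\infty$ at collisions.

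(iii) By (i) and (S3), the function $\Phi_3$ takes only finitely many values infinitely often on $\mathcal R$. Exclude these values, the value $0$, and the finitely many values $\pm\|\Phi\|$ taken at equilibria.

For any other $\mu$, let $a$ be a critical point of $H$ on $\Phi^{-1}(\mu e_3)$. Then $dH(a)=\xi\cdot d\Phi(a)$ for some $\xi\in\R^3$, and the solution through $a$ rotates about $\xi$. Here $\xi\neq0$, since $a$ is not an equilibrium. Conservation of $\Phi$ gives $\xi\times\mu e_3=0$, so $a$ is a RE with $\omega\neq0$. There are thus finitely many critical orbits on this level set, and Lemma \ref{lem:dirichlet} applies.

(iv) Let $O=SO(3).a_0$. By Lemma \ref{lem:dirichlet}, $a_0$ is $SO(3)$-stable, and $O$ has a compact $SO(3)$-invariant neighbourhood $U\subset M$ on which $H>H(a_0)$ outside $O$. Since $|H_\omega-H|\leq|\omega|\,\Gamma$, the minimisers of $H_\omega$ on $U$ approach $O$ as $\omega\to0$. For small $\omega>0$ they are therefore local minima of $H_\omega$ on $M$. They lie on the orbits of the branches $a_l$ defined on the component $J$ whose left endpoint is $0$.

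By (S3), each $a_l$ has a limit in $(S^2)^N$ as $\omega\to0$. Let $\Lambda$ be the set of those $l$ for which the limit is in $O$. For small $\omega$ the minimisers lie on branches with $l\in\Lambda$, and all these branches lie in the interior of $U$.

For $l\in\Lambda$ put $g_l(\omega)=H_\omega(a_l(\omega))$. These functions tend to $H(a_0)$ as $\omega\to0$. Their derivatives $g_l'=-\Phi_3\circ a_l$ are semialgebraic, so each difference $g_l-g_{l'}$ has a constant sign, or vanishes identically, on some interval $(0,\omega_0)$. Hence there is one $l\in\Lambda$ such that $a_l(\omega)$ minimises $H_\omega$ on $U$ for all small $\omega>0$. This branch is orbitally stable by (ii).
\end{proof}

\begin{remark}
Item (iv) may be compared with \cite[Theorem 3.2]{CGGL}, which produces RE near an equilibrium whose orbit is non-degenerate and makes no claim about their stability. Here finiteness takes the place of non-degeneracy.
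\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} A. Albouy and V. Kaloshin, Finiteness of central configurations of five bodies in the plane. {\em Ann. of Math.} {\bf 176} (2012), 535--588.

\bibitem{ABCFVV} D. Armentano, L. Bentancur, F. Carrasco, M. Fiori, M. Vald\'es and M. Velasco, Characterization of logarithmic Fekete critical configurations of at most six points in all dimensions. arXiv:2502.10152 (2025).

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\em Real Algebraic Geometry}. Springer, 1998.

\bibitem{Bog} V. A. Bogomolov, Dynamics of vorticity at a sphere. {\em Fluid Dynamics} {\bf 12} (1977), 863--870.

\bibitem{CGGL} K. Constantineau, C. Garc\'ia-Azpeitia, L. C. Garc\'ia-Naranjo and J.-P. Lessard, Determination of stable branches of relative equilibria of the $N$-vortex problem on the sphere. arXiv:2309.04320 (2023).

\bibitem{Forster} O. Forster, {\em Lectures on Riemann Surfaces}. Springer, 1981.

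\bibitem{HM} M. Hampton and R. Moeckel, Finiteness of stationary configurations of the four-vortex problem. {\em Trans. Amer. Math. Soc.} {\bf 361} (2009), 1317--1332.

\bibitem{KLT} L. Kryvonos, L. Liehr and M. A. Taylor, Energy minimization for eight points on the sphere. arXiv:2609.22077 (2026).

\bibitem{Lang} S. Lang, {\em Algebra}, revised third edition. Springer, 2002.

\bibitem{LPMR} F. Laurent-Polz, J. Montaldi and M. Roberts, Point vortices on the sphere: stability of symmetric relative equilibria. {\em J. Geom. Mech.} {\bf 3} (2011), 439--486.

\bibitem{LMR} C. Lim, J. Montaldi and M. Roberts, Relative equilibria of point vortices on the sphere. {\em Physica D} {\bf 148} (2001), 97--135.

\bibitem{Newton} P. K. Newton, {\em The $N$-Vortex Problem: Analytical Techniques}. Springer, 2001.

\bibitem{ONeil87} K. A. O'Neil, Stationary configurations of point vortices. {\em Trans. Amer. Math. Soc.} {\bf 302} (1987), 383--425.

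\bibitem{ONeil08} K. A. O'Neil, Equilibrium configurations of point vortices on a sphere. {\em Regul. Chaotic Dyn.} {\bf 13} (2008), 1--8.

\bibitem{Patrick} G. W. Patrick, Relative equilibria in Hamiltonian systems: the dynamic interpretation of nonlinear stability on a reduced phase space. {\em J. Geom. Phys.} {\bf 9} (1992), 111--119.

\bibitem{Smale} S. Smale, Mathematical problems for the next century. {\em Math. Intelligencer} {\bf 20} (1998), 7--15.

\bibitem{Xue} J. Xue, Generic finiteness of rotating relative equilibria in the planar $N$-vortex problem. arXiv:2611.19478 (2026).

\bibitem{Yu} X. Yu, Finiteness of stationary configurations of the planar four-vortex problem. {\em Adv. Math.} {\bf 435} (2023), 109378.

\bibitem{YZ} X. Yu and S. Zhu, On finiteness of stationary configurations of the planar five-vortex problem. {\em Math. Ann.} {\bf 392} (2025), 4023--4069.

\end{thebibliography}

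\end{document}
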